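\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,bm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Om}{\mathrm{O}_m}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\soc}{soc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{prpt}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Howe duality for the non-integrable toroidal dual pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
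\subjclass[2020]{Primary 17B67; Secondary 17B10}
\keywords{Toroidal Lie algebra, quantum torus, Howe duality, category $\cO$}

\begin{document}

\begin{abstract}
We prove Howe duality for the pair $(\mathfrak{sp}_{2n},\wh{\mathfrak{so}}_m(\C_q))$ on the oscillator module with integer modes, the case excluded from the duality theorem of Chen, Huang and Tan. This module is usually not completely reducible. For all $m$ and $n$ we show that its socle is multiplicity free, and we compute the resulting correspondence of highest weights.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to remove the exception from the toroidal Howe duality theorem of Chen, Huang and Tan \cite{CHT}. Let $\C_q$ be the quantum torus attached to a nonzero complex number $q$ that is not a root of unity, and let $N=mn$. In \cite{CHT}, the three commuting pairs
\[
(\gl_n,\wh{\gl}_m(\C_q)),\qquad(\mathfrak{so}_n,\wh{\mathfrak{sp}}_{2m}(\C_q)),\qquad(\mathfrak{sp}_{2n},\wh{\mathfrak{so}}_m(\C_q))
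\]
are studied on the two oscillator modules $\F_N(\Z)$ and $\F_N(\Z+\frac12)$. In five of these six cases the first member integrates to a reductive group acting locally regularly, and \cite[Theorem 4.3]{CHT} gives a multiplicity-free decomposition. The sixth case, the third pair on $\F_N(\Z)$, is excluded there because $\mathfrak{sp}_{2n}$ does not act locally finitely. Wang's bosonic dualities for symplectic and orthogonal groups likewise use half-integer modes only \cite[Table 2]{W}.

It turns out that the sixth case differs from the other five. We show that $\F_N(\Z)$ is a completely reducible $\mathfrak{sp}_{2n}$-module only when $m=1$, or $n=1$ and $m$ is odd. So the duality has to be formulated as in Howe's theorem for noncompact real dual pairs \cite{H2}. We use submodules where Howe uses quotients.

Our main result (Theorem \ref{thm:main}) establishes this duality for all $m$ and $n$. The irreducible $\mathfrak{sp}_{2n}$-submodules of $\F_N(\Z)$ are exactly the $\gl_n$-finite irreducible highest weight modules $L(\lambda)$ with $\lambda\in(\Z+\frac m2)^n$ and with Gelfand--Kirillov dimension $\frac12t(2n-t+1)$, where $t=\min\{m,n\}$. Each space $\Hom_{\mathfrak{sp}_{2n}}(L(\lambda),\F_N(\Z))$ has a unique irreducible $(\wh{\mathfrak{so}}_m(\C_q),\Om)$-submodule $\theta(\lambda)$, and $\theta(\lambda)$ determines $\lambda$. The group $\Om$ can be omitted precisely when $m>n$. We also compute the highest weights of $\theta(\lambda)$ by a rule involving cup diagrams. Together with \cite[Theorem 4.3]{CHT}, this gives an explicit Howe correspondence in all six cases.

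The closest earlier results known to us concern $m=1$. The complete reducibility of one oscillator module tensored with a finite dimensional module goes back to \cite{BHL}, and dualities of $\mathfrak{sp}_{2n}$ with $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$ on such tensor products were found in \cite{DSS} and \cite{K}. Several of our tools are borrowed. The cup diagrams are adapted from \cite{LeS,EhS}. Proposition \ref{pr:flag} is a form of known results on Hermitian symmetric pairs (see \cite{EnS} for multiplicities and \cite{BXX,BHXZ} for dimensions); we prove it because the steps of the proof are needed later. The use of self-dual projective modules follows \cite{I,MS}. Lemma \ref{le:extend}(i) is close in spirit to \cite{LS}, and the Vandermonde argument in Lemma \ref{le:local} is taken from \cite{CHT}.

Section 2 describes the dual pair and its oscillator module. Section 3 fixes notation for highest weight modules and cup diagrams. The main theorem is stated in Section 4 and proved in Section 5.

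All vector spaces are complex, and $\ell(\mu)$ denotes the number of nonzero parts of a partition $\mu$.

\section{The toroidal dual pair}
Throughout, $m$ and $n$ are positive integers, and $i^*:=m+1-i$ for $1\le i\le m$.

\subsection{The orthogonal toroidal Lie algebra}
The algebra $\C_q$ has the basis $t_0^at_1^b$ $(a,b\in\Z)$, with $t_1t_0=qt_0t_1$. As in \cite{CHT}, let $\wh{\gl}_m(\C_q)=\gl_m(\C_q)\oplus\C\bm c$ be the central extension given by the cocycle
\[
(E_{i,j}t_0^at_1^b,\,E_{k,l}t_0^ct_1^d)\mapsto\tfrac12\delta_{j,k}\delta_{i,l}\delta_{a+c,0}\delta_{b+d,0}\,q^{bc}a .
\]
Its subalgebra $\g:=\wh{\mathfrak{so}}_m(\C_q)$ is spanned by $\bm c$ and the elements
\[
e_{i,j}(a,b):=E_{i,j}t_0^at_1^b-q^{-ab}E_{j^*,i^*}t_0^at_1^{-b}.
\]
The group $\Om$ of the form $(\delta_{i^*,j})$ acts on $\g$ by conjugation. A \emph{$(\g,\Om)$-module} is a $\g$-module with a compatible locally regular $\Om$-action whose differential is the action of $\mathfrak{so}_m\subset\g$.

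\subsection{The oscillator module}
Let $V$ be a symplectic space with symplectic basis $\xi_k,\bar\xi_k$ $(1\le k\le n)$, where $\langle\bar\xi_k,\xi_l\rangle=\delta_{k,l}$, and put $\s:=\mathfrak{sp}(V)=\mathfrak{sp}_{2n}$. Let $W$ have the basis $w_i(s)$ $(1\le i\le m,\ s\in\Z)$ and the symmetric form $(w_i(s),w_j(s'))=\delta_{i^*,j}\delta_{s+s',0}$. Write $W=W_-\oplus W_0\oplus W_+$ according to the sign of the mode $s$.

Let $\W$ be the Weyl algebra of $V\ot W$, so that $[\xi\ot w,\xi'\ot w']=\langle\xi,\xi'\rangle(w,w')$. Let $\F$ be the simple $\W$-module generated by a vector killed by $V\ot W_+$ and by all $\bar\xi_k\ot W_0$. This is the module $\F_N(\Z)$ of \cite{CHT}, with $\psi_i^k(s)=\xi_k\ot w_i(s)$ and $\bar\psi_i^k(s)=\bar\xi_k\ot w_{i^*}(s)$.

Put $u_{(d-1)m+i}:=w_i(-d)$ for $d\ge1$, and
\[
x_{k,\alpha}:=\bar\xi_k\ot u_\alpha,\qquad y_{k,\alpha}:=\xi_k\ot u_\alpha,\qquad z_{k,i}:=\xi_k\ot w_i(0).
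\]
Then
\[
\F=\F_-\ot\F_0,\qquad \F_-=\mathrm S(V\ot W_-)=\C[x_{k,\alpha},y_{k,\alpha}],\qquad\F_0=\C[z_{k,i}].
\]
Correspondingly $\W=\W'\ot\W_0$, where $\W_0$ is the Weyl algebra of $V\ot W_0$. The algebra $\s$ acts on $\F_-$ by derivations and on $\F_0$ by the oscillator action. Thus $[X,\xi\ot w]=X\xi\ot w$ for $X\in\s$. Both $\W$ and $\F_-$ are locally finite $\s$-modules. Every finite dimensional $\s$-module embeds in $\mathrm S(V\ot U)$ for any infinite dimensional $U\subset W_-$.

For basis vectors $w,w'$ of $W$, set
\[
\Gamma(w,w'):=\sum_{k=1}^n\big({:}(\xi_k\ot w)(\bar\xi_k\ot w'){:}-{:}(\xi_k\ot w')(\bar\xi_k\ot w){:}\big).
\]
The normal ordering moves positive modes to the right and symmetrizes two zero modes. We have
\begin{equation}\label{eq:Gamma}
[\Gamma(w,w'),\xi\ot u]=\xi\ot\big((w',u)w-(w,u)w'\big).
\end{equation}
By the first fundamental theorem of invariant theory \cite{H1}, the $\Gamma(w,w')$ generate the algebra $\W^\s$ of $\s$-invariants. The action of $\g$ on $\F$ (see \cite[\S4.1, \S5.1]{CHT}) is given by $\bm c=-2n$ and
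\begin{equation}\label{eq:action}
e_{i,j}(a,b)=\sum_{s\in\Z}q^{-bs}\,\Gamma(w_i(a-s),w_{j^*}(s))+2n\,\delta_{a,0}\delta_{i,j}\,\omega(b),
\end{equation}
where $\omega(0)=0$ and $\omega(b)=\frac{q^b+1}{2(q^b-1)}$ for $b\neq0$.\footnote{These are the scalars required by the bracket of \S2.1. The formulas printed in \cite{CHT} have $\bm c=-n$ and the opposite sign before $\omega$. The scalars affect only the constant terms in \eqref{eq:eta}.}

The group $\Om$ acts on all modes of $W$ simultaneously. This makes $\F$ a $(\g,\Om)$-module, and the action commutes with $\s$. We also use the group $K:=\mathrm O(W_0)$, which acts on the factor $\F_0$ only.

\section{Highest weight modules}
In this section we collect the modules and the combinatorics that enter the main theorem.

\subsection{Highest weight modules for $\mathfrak{sp}_{2n}$}\label{ss:sp}
Let $\epsilon_k$ be the weight of $\bar\xi_k$. The positive roots are $\epsilon_k-\epsilon_l$ $(k<l)$ and $\epsilon_k+\epsilon_l$ $(k\le l)$. Write $\s=\p^-\oplus\gl_n\oplus\p^+$, where $\p^\pm$ has the roots $\pm(\epsilon_k+\epsilon_l)$. Set
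\[
\Lambda:=\{\lambda\in(\Z+\tfrac m2)^n\mid\lambda_1\ge\dots\ge\lambda_n\},\qquad
\Xi(\lambda):=\{\lambda_k+n+1-k\mid1\le k\le n\},\qquad|\lambda|:=\sum_k\lambda_k.
\]
Two weights have the same central character if and only if the multisets of absolute values of their sets $\Xi$ agree.

Let $\cO$ be the parabolic category $\cO$ for $\gl_n\oplus\p^+$, with weights in $(\Z+\frac m2)^n$. For $\lambda\in\Lambda$, let $\Delta(\lambda)$, $L(\lambda)$ and $P(\lambda)$ be the parabolic Verma module, its irreducible quotient and its projective cover. By \cite[\S9.8]{Hu}, $P(\lambda)$ has a Verma flag and
\begin{equation}\label{eq:BGG}
(P(\lambda):\Delta(\nu))=[\Delta(\nu):L(\lambda)].
\end{equation}
This number is $1$ for $\nu=\lambda$, and otherwise vanishes unless $|\nu|>|\lambda|$. Hence a projective module is determined by its class in the Grothendieck group. The usual duality $M\mapsto M^\vee$ fixes irreducible modules.

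We write $\Dim M$ for the Gelfand--Kirillov dimension of $M\in\cO$, that is, the dimension of its support over $\mathrm S(\p^-)$. It is the maximum of the dimensions of the composition factors, and it is unchanged by tensoring with a nonzero finite dimensional module. For $j\ge0$ put
\[
\zeta_j:=(-\tfrac j2,\dots,-\tfrac j2),\qquad d(j):=\tfrac12t(2n-t+1),\quad t=\min\{j,n\}.
\]
We need the following parts of the classical duality between $K$ and $\s$ on $\F_0$ \cite{KV,H1}.
\begin{itemize}
\item[(C1)] $\F_0$ is a direct sum of modules $L(\lambda)$, $\lambda\in\Lambda$. The algebra $\p^-$ acts by multiplication by the $K$-invariant quadrics, and $\p^+$ by the $K$-invariant Laplacians.
\item[(C2)] $M_0:=\F_0^K=\U(\p^-)1$ is isomorphic to $L(\zeta_m)$. It is the coordinate ring of the symmetric $n\times n$ matrices of rank at most $m$. Varying $m$, we get $\Dim L(\zeta_j)=d(j)$ for all $j\ge0$.
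\item[(C3)] If $m\le n$, the subspace $M_1\subset\F_0$ on which $K$ acts by $\det$ is isomorphic to $L(\zeta_m-\epsilon_{n-m+1}-\dots-\epsilon_n)$.
\end{itemize}

\subsection{Cup diagrams}
Given $\lambda\in\Lambda$, label each position $p\in\Z+\frac m2$, $p>0$, by
\[
\circ,\quad+,\quad-,\quad\times\qquad\text{if}\qquad\Xi(\lambda)\cap\{p,-p\}=\emptyset,\quad\{p\},\quad\{-p\},\quad\{p,-p\},
\]
respectively. If $m$ is even, label the position $0$ by $\times$ when $0\in\Xi(\lambda)$ and by $+$ otherwise. The positions labelled $+$ or $-$ are the \emph{vertices}. We list them in increasing order and join some of them by \emph{cups}.
\begin{enumerate}
\item As long as possible, join a free vertex $+$ to a free vertex $-$ on its right with no free vertex between them. (This is the usual matching of brackets.)
\item The free vertices now read $-\cdots-+\cdots+$. Join the vertices $-$ in consecutive pairs, starting from the left.
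\end{enumerate}
The vertices that are still free are the \emph{rays}. Only the first ray can have the sign $-$. Call $\lambda$ \emph{positive} if it has no such ray. Let $\lambda^\sharp$ be obtained by reversing the sign of the first ray; if there is no ray, or the first ray is at $0$, put $\lambda^\sharp=\lambda$. The weights $\lambda$ and $\lambda^\sharp$ have the same cups.

Define the \emph{rank} by $\rk\lambda:=n+1-\#\{\text{rays}\}$. Counting the elements of $\Xi(\lambda)$ gives
\begin{equation}\label{eq:rank}
\rk\lambda\equiv m\pmod2,\qquad\lfloor\tfrac12\rk\lambda\rfloor=\#\{\text{labels }\times\}+\#\{\text{cups}\}.
\end{equation}
For example, let $0\le j\le n+1$ and $j\equiv m\pmod 2$. Then $\zeta_j$ has $\times$ at the positions less than $\frac j2$, has $+$ at $\frac j2,\dots,n-\frac j2$, and has rank $j$.

For a set $J$ of cups, let $\lambda^J$ be obtained by reversing the signs at all nonzero endpoints of the cups in $J$. Let $\wh\lambda$ be $\lambda^J$ for $J$ the set of all cups. Adding a cup to $J$ strictly increases $|\lambda^J|$.

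\subsection{Highest weight modules for $\g$}
Let $\g_+$ be spanned by the $e_{i,j}(a,b)$ with $a>0$, or with $a=0$ and $i<j$. Let $\g_0$ be spanned by $\bm c$ and the $e_{i,i}(0,b)$. For $\eta\in\g_0^*$ there is a unique irreducible $\g$-module $L_\g(\eta)$ generated by a vector of weight $\eta$ killed by $\g_+$, and it determines $\eta$ \cite[\S3.3]{CHT}.

For a partition $\mu$ and $\sigma\in\Z^{\lfloor m/2\rfloor}$, extended by zeros, define $\eta_{\mu,\sigma}$ by $\eta_{\mu,\sigma}(\bm c)=-2n$ and
\begin{equation}\label{eq:eta}
\eta_{\mu,\sigma}(e_{i,i}(0,b))=\sigma_i-\sigma_{i^*}+\sum_{d\ge1}\big(\mu_{(d-1)m+i}\,q^{-bd}-\mu_{(d-1)m+i^*}\,q^{bd}\big)+2n\,\omega(b).
\end{equation}
As $q$ is not a root of unity, $\eta_{\mu,\sigma}$ determines $(\mu,\sigma)$. For even $m$, let $\bar\sigma$ be $\sigma$ with the sign of $\sigma_{m/2}$ reversed.

\section{Howe duality on the oscillator module}
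In this section we state the main result.

\subsection{Some weights and vectors}
Let $r=m$ if $m\le n+1$. Otherwise let $r$ be the element of $\{n,n+1\}$ with the parity of $m$. Thus $d(r)=d(m)$. Set
\[
\R:=\{\lambda\in\Lambda\mid\rk\lambda=r\},\qquad
\R^+:=\begin{cases}\{\lambda\in\R\mid\lambda\text{ is positive}\}&\text{if }m\le n,\\ \R&\text{if }m>n.\end{cases}
\]
Every $\nu\in\Lambda$ determines two partitions $\mu,\sigma$ with $\ell(\mu)+\ell(\sigma)\le n$ by
\begin{equation}\label{eq:musigma}
\nu-\zeta_m=(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\sigma_2,-\sigma_1).
\end{equation}
Let $\Lambda^\circ$ be the set of $\nu$ with $\ell(\sigma)\le\frac m2$. Equivalently, $\Xi(\nu)$ has at most $\frac m2$ nonpositive elements. We have
\begin{equation}\label{eq:hat}
\wh\lambda\in\Lambda^\circ\qquad\text{for all }\lambda\in\R^+.
\end{equation}
Indeed, each $\times$, each cup and each ray $-$ of $\lambda$ contributes at most one nonpositive element to $\Xi(\wh\lambda)$. A ray $-$ can occur only if $m\ge n+2$, and then $r\le m-2$. So \eqref{eq:hat} follows from \eqref{eq:rank}.

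For $\nu\in\Lambda^\circ$, put $v_\nu:=A_\mu B_\sigma\in\F$ and $M(\nu):=\U(\s)v_\nu$, where
\[
A_\mu:=\prod_{l=1}^{\ell(\mu)}\det\big((x_{k,\alpha})_{k,\alpha\le l}\big)^{\mu_l-\mu_{l+1}},\qquad
B_\sigma:=\prod_{l=1}^{\ell(\sigma)}\det\big((z_{n+1-k,i})_{k,i\le l}\big)^{\sigma_l-\sigma_{l+1}}.
\]

\subsection{Main results}
For $\lambda\in\Lambda$, consider the $(\g,\Om)$-module $\Theta(\lambda):=\Hom_\s(L(\lambda),\F)$. Let $\soc\F$ be the sum of the subspaces of $\F$ that are irreducible under the joint action of $\s$, $\g$ and $\Om$.

\begin{thm}\label{thm:main}
Let $m,n$ be any positive integers.
\begin{itemize}
\item[(i)] An irreducible $\s$-module embeds in $\F$ if and only if it is isomorphic to $L(\lambda)$ with $\lambda\in\R$. Moreover, $\R=\{\lambda\in\Lambda\mid\Dim L(\lambda)=d(m)\}$.
\item[(ii)] For $\lambda\in\R$, the $(\g,\Om)$-module $\Theta(\lambda)$ has an irreducible submodule $\theta(\lambda)$ that lies in every nonzero submodule. The modules $\theta(\lambda)$ are pairwise non-isomorphic, and
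\[
\soc\F=\bigoplus_{\lambda\in\R}L(\lambda)\ot\theta(\lambda).
\]
\item[(iii)] Let $\lambda\in\R^+$, and let $(\mu,\sigma)$ be attached to $\wh\lambda$ by \eqref{eq:musigma}. The $\s$-socle of $M(\wh\lambda)$ is isomorphic to $L(\lambda)$. Its highest weight vector lies in $L(\lambda)\ot\theta(\lambda)$ and is a $\g$-highest weight vector of weight $\eta_{\mu,\sigma}$. As a $\g$-module,
\[
\theta(\lambda)\cong\begin{cases}L_\g(\eta_{\mu,\sigma})&\text{if }\ell(\sigma)<\frac m2,\\ L_\g(\eta_{\mu,\sigma})\oplus L_\g(\eta_{\mu,\bar\sigma})&\text{if }\ell(\sigma)=\frac m2.\end{cases}
\]
\item[(iv)] If $m\le n$, then $\theta(\lambda^\sharp)\cong\theta(\lambda)\ot\det$ for all $\lambda\in\R$.
\item[(v)] Assertion {\rm(ii)} holds with $\g$ in place of $(\g,\Om)$ if and only if $m>n$.
\item[(vi)] If $m=1$, or if $n=1$ and $m$ is odd, then $\F=\soc\F$. In all other cases $\F$ is not a completely reducible $\s$-module.
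\end{itemize}
\end{thm}

Every $\lambda\in\R\setminus\R^+$ has $\lambda^\sharp\in\R^+$, so (iii) and (iv) describe the whole correspondence.

For example, when $m=1$ the theorem gives
\[
\F=\bigoplus_{\ell(\mu)\le n}\Big(L(\mu+\zeta_1)\oplus L\big(\mu+\zeta_1-(2\mu_n+1)\epsilon_n\big)\Big)\ot L_\g(\eta_{\mu,0}).
\]
For a non-semisimple example, take $m=n=2$ and $\lambda=(-1,-3)$. The labels at $0,1,2$ are $+,+,-$, so $\wh\lambda=(0,-2)$ and $\mu=\sigma=(1)$. The vector $z_{2,1}^2$ is a joint highest weight vector that generates $L(\lambda)$ under $\s$, but it does not lie in $\soc\F$. The vector provided by (iii) is
\[
2y_{2,1}z_{2,1}-(x_{1,1}z_{1,2}+x_{2,1}z_{2,2})z_{2,1}^2=\Gamma(u_1,w_2(0))\,z_{2,1}^2 .
\]

\section{Proof of Theorem \ref{thm:main}}
We first construct an injective hull $I(\lambda)$ of $L(\lambda)$ in a subcategory of $\cO$. Then we show that $\theta(\lambda)$ consists of the maps $L(\lambda)\to\F$ that extend to $I(\lambda)$. Finally, we find a copy of $I(\lambda)$ containing $v_{\wh\lambda}$.

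\subsection{Projective modules in $\cO$}
A \emph{move} $\lambda\to\lambda'$ is one of the following changes of labels.
\begin{itemize}
\item[(a)] Interchange the labels at $p$ and $p+1$, where $p>0$ and exactly one of the two positions is a vertex.
\item[(b)] Replace $(\times,\circ)$ or $(\circ,\times)$ at $(p,p+1)$, $p\ge0$, by $(+,-)$, or undo such a replacement.
\item[(c)] If $m$ is odd, reverse the sign of a vertex at $\frac12$.
\item[(c$'$)] If $m$ is even, replace $(\times,\pm)$ at $(0,1)$ by $(\times,\mp)$.
\item[(d)] If $m$ is even, replace $(\times,\pm)$ at $(0,1)$ by $(+,\times)$.
\end{itemize}

\begin{lemt}\label{le:moves}
A move {\rm(b)} adds or removes one cup and keeps the others. The remaining moves preserve the pattern of cups on the ordered set of vertices. All moves preserve the rank, and if $\lambda\to\lambda'$ is a move, then $\lambda^\sharp\to\lambda'^\sharp$ is a move of the same type.

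Every $\lambda\in\Lambda$ is reached from $\zeta_{\rk\lambda}$ by moves. If $\lambda$ is positive, all intermediate weights can be chosen positive.
\end{lemt}
\begin{proof}
The cups do not depend on the sign of the first vertex. To see this, suppose that this vertex is $+$ and change it to $-$. If it was joined in step (1), then it and its partner become the first two free vertices and are joined in step (2). If it was not joined, it becomes the only free vertex $-$ and stays a ray. The first paragraph of the lemma follows.

For the second, we work backwards from $\lambda$, noting that all moves except (d) are reversible. If step (1) produces a cup, then some cup joins consecutive vertices $+,-$. Bring its right end next to its left end by (a) and remove it by (b). If there are cups, but none from step (1), then the first two vertices are $-,-$. Move the first of them to the smallest positive position and apply (c) or (c$'$); we are then in the previous case. In this way we remove all cups without changing the signs of the rays. If the first ray is $-$, we change its sign in the same manner.

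Now all vertices are $+$. Moves (a) and pairs of moves (b) permute the labels at the positive positions arbitrarily. If $0$ is labelled $+$ and some label $\times$ occurs, arrange $(+,\times)$ at $(0,1)$; this arises from $(\times,+)$ by (d). A last permutation gives $\zeta_{\rk\lambda}$.
\end{proof}

For $\lambda\in\Lambda$ and $M\in\cO$, let $T_\lambda M$ be the summand of $V\ot M$ with the generalized central character of $\lambda$. Between the subcategories with the central characters of $\lambda$ and $\lambda'$, the functors $T_{\lambda'}$ and $T_\lambda$ are exact and biadjoint. In particular they preserve projectives. By Pieri's rule,
\begin{equation}\label{eq:pieri}
[V\ot\Delta(\nu)]=\sum_{\nu'}[\Delta(\nu')],
\end{equation}
where $\Xi(\nu')$ is obtained by moving one element of $\Xi(\nu)$ by $\pm1$ to a vacant place.

\begin{lemt}\label{le:trans}
Let $\lambda\to\lambda'$ be a move.
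\begin{itemize}
\item[(i)] If it is not of type {\rm(c$'$)}, then $T_{\lambda'}P(\lambda)$ is isomorphic to $P(\lambda')$ or $P(\lambda')^{\oplus2}$. The latter occurs exactly when a cup is removed. Also, $P(\lambda)$ is a summand of $T_\lambda P(\lambda')$.
\item[(ii)] If it is of type {\rm(c$'$)}, let $\lambda\to\lambda''$ be the move {\rm(d)}. Then $T_\lambda P(\lambda'')\cong P(\lambda)\oplus P(\lambda')$.
\end{itemize}
\end{lemt}
\begin{proof}
For (a) and (c), \eqref{eq:pieri} shows that $T_{\lambda'}$ and $T_\lambda$ induce mutually inverse bijections between the Verma modules with the two central characters. Hence $T_\lambda T_{\lambda'}P(\lambda)\cong P(\lambda)$. So $T_{\lambda'}P(\lambda)$ is an indecomposable projective, and it maps onto $\Delta(\lambda')$. This proves (i) for these moves.

For (b), let $\nu$ be the weight with $(\times,\circ)$ or $(\circ,\times)$. Let $\nu^-$ be the weight with $(+,-)$, and let $\nu^+=(\nu^-)^J$, where $J$ consists of this cup. For (d), let $\nu$ have $(+,\times)$ and let $\nu^\pm$ have $(\times,\pm)$. Put $T=T_{\nu^\pm}$ and $T^*=T_\nu$. Define $\gamma^\pm$ in the same way for each $\gamma$ with the central character of $\nu$. By \eqref{eq:pieri},
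\[
[T\Delta(\gamma)]=[\Delta(\gamma^+)]+[\Delta(\gamma^-)],\qquad T^*\Delta(\gamma^\pm)\cong\Delta(\gamma).
\]
Thus $T^*TP(\nu)\cong P(\nu)^{\oplus2}$. Every indecomposable summand of $TP(\nu)$ has the form $P(\gamma^\pm)$. Then $T^*P(\gamma^\pm)$ is a sum of copies of $P(\nu)$ and maps onto $\Delta(\gamma)$, so $\gamma=\nu$. Each of $\Delta(\nu^\pm)$ occurs once in $TP(\nu)$, and $|\nu^-|=|\nu^+|-2$. By \eqref{eq:BGG},
\[
TP(\nu)\cong P(\nu^-)\oplus P(\nu^+)^{\oplus(1-c)},\qquad c:=[\Delta(\nu^+):L(\nu^-)].
\]

Let $F$ be the top $\gl_n$-type of $\Delta(\nu^+)$. We claim that $c$ is the multiplicity of the $\gl_n$-type $\nu^-$ in $\p^-\ot F$. It suffices to show that $\p^+$ kills any vector $v$ of this type. The Casimir eigenvalues of $\nu^+$ and $\nu^-$ agree, so $\sum_\beta f_\beta e_\beta v=0$ for dual bases $e_\beta$ of $\p^+$ and $f_\beta$ of $\p^-$. Since $e_\beta v\in F$ and $\Delta(\nu^+)=\mathrm S(\p^-)\ot F$, all $e_\beta v$ vanish. This proves the claim.

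Write $\nu^-=\nu^+-\epsilon_k-\epsilon_l$ with $k\le l$. By Pieri's rule, $c=0$ if $k<l$ and $\nu^+_k=\nu^+_l$, and $c=1$ otherwise. In (b) with $p=0$ we have $k=l$. In (b) with $p>0$, the elements of $\Xi(\nu^+)$ concerned are $p+1$ and $-p$, and $p\notin\Xi(\nu^+)$, so $\nu_k^+>\nu^+_l$. In (d) they are $1$ and $0$, so $\nu^+_k=\nu^+_l$. Consequently,
\begin{align*}
&TP(\nu)\cong P(\nu^-),&&T^*P(\nu^-)\cong P(\nu)^{\oplus2}&&\text{for (b)},\\
&TP(\nu)\cong P(\nu^+)\oplus P(\nu^-),&&T^*P(\nu^\pm)\cong P(\nu)&&\text{for (d)}.
\end{align*}
This gives (ii) and the rest of (i).
\end{proof}

\begin{prpt}\label{pr:flag}
For $\lambda\in\Lambda$, we have $[P(\lambda)]=\sum_J[\Delta(\lambda^J)]$, where $J$ runs over all sets of cups of $\lambda$. Moreover, $\Dim L(\lambda)=d(\rk\lambda)$.
\end{prpt}
\begin{proof}
The weight $\zeta_{\rk\lambda}$ maximizes $|\cdot|$ in its central character. So both assertions hold for it, by \eqref{eq:BGG} and (C2). By Lemma \ref{le:moves}, it suffices to pass along a move $\lambda\to\lambda'$.

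For (a), (c) and (d), the functor $T_{\lambda'}$ sends $\Delta(\lambda^J)$ to $\Delta(\lambda'^J)$. If a cup $C$ is added, it sends $[\Delta(\lambda^J)]$ to $[\Delta(\lambda'^J)]+[\Delta(\lambda'^{J\cup\{C\}})]$. If $C$ is removed, it sends $\Delta(\lambda^J)$ to $\Delta(\lambda'^{J\setminus\{C\}})$. For (c$'$), the functor $T_\lambda T_{\lambda''}$ sends $[\Delta(\lambda^J)]$ to $[\Delta(\lambda^J)]+[\Delta(\lambda'^J)]$. In each case Lemma \ref{le:trans} gives the formula for $[P(\lambda')]$.

By the same lemma, $P(\lambda')$ is a summand of $V^{\ot j}\ot P(\lambda)$ for some $j\le2$. Hence $L(\lambda)$ is a composition factor of $V^{\ot j}\ot L(\lambda')$. The same holds with $\lambda$ and $\lambda'$ interchanged, so $\Dim L(\lambda)=\Dim L(\lambda')$.
\end{proof}

\subsection{The irreducible $\s$-submodules of $\F$}
Let $\cC\subset\cO$ be the full subcategory of modules with $\Dim\le d(m)$. It is closed under subquotients, extensions, duality and tensoring with finite dimensional modules. The function $d$ is strictly increasing on the possible ranks. So $L(\lambda)\in\cC$ if and only if $\rk\lambda\le r$, and $\Dim L(\lambda)=d(m)$ if and only if $\lambda\in\R$.

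By (C1) and (C2), every irreducible submodule of $\F_0$ is a finitely generated torsion-free module over the ring $M_0$. It therefore has dimension exactly $d(m)$. Hence every finitely generated $\s$-submodule of $\F$ lies in $\cC$.

For $\lambda\in\R$, let $I(\lambda)$ be the largest quotient of $P(\lambda)$ in $\cC$. It is the projective cover of $L(\lambda)$ in $\cC$. Taking the largest quotient in $\cC$ commutes with the functors $T_\lambda$, because their adjoints preserve $\cC$. So Lemma \ref{le:trans} also holds with $I$ in place of $P$.

\begin{prpt}\label{pr:inj}
Let $\lambda\in\R$. The module $I(\lambda)$ is self-dual, and so is the injective hull of $L(\lambda)$ in $\cC$. It is a summand of $E\ot M_0$ for some finite dimensional $\s$-module $E$. If $\lambda$ has no cups, then $I(\lambda)=L(\lambda)$.
\end{prpt}
\begin{proof}
Let $L(\gamma)\in\cC$ be a composition factor of $P(\zeta_r)=\Delta(\zeta_r)$. The weight $\gamma$ has the same vertices and labels $\times$ as $\zeta_r$. By \eqref{eq:rank} it has no cups, so $\gamma\in\{\zeta_r,\zeta_r^\sharp\}$. If $\zeta_r^\sharp\ne\zeta_r$, then
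\[
\zeta_r^\sharp=\zeta_r-\epsilon_{n-r+1}-\dots-\epsilon_n .
\]
This is not a $\gl_n$-type of $\Delta(\zeta_r)$, since all $\gl_n$-highest weights of $\mathrm S(\p^-)$ have even entries. Thus $I(\zeta_r)=L(\zeta_r)$, which is self-dual and hence injective in $\cC$.

Let $E$ be the finite dimensional irreducible module of highest weight $\zeta_r-\zeta_m$. The top vector of $E\ot M_0$ generates a nonzero quotient of $\Delta(\zeta_r)$ in $\cC$. This quotient is $I(\zeta_r)$, and it splits off by injectivity.

Self-duality and being a summand of some $E\ot M_0$ now pass along moves, by Lemma \ref{le:trans} and the Krull--Schmidt theorem. Finally, if $\lambda$ has no cups, then $I(\lambda)$ is a self-dual quotient of $P(\lambda)=\Delta(\lambda)$, so it is irreducible.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}(i).}
For $\lambda\in\R$, the module $I(\lambda)$ embeds in $\F$ by Proposition \ref{pr:inj}. Conversely, an irreducible submodule of $\F$ is some $L(\lambda)\in\cC$, and it lies in $E\ot\F_0$ with $E$ finite dimensional. Then there is a nonzero map $E^*\ot L(\lambda)\to\F_0$. So $\Dim L(\lambda)\ge d(m)$, and $\lambda\in\R$. \qed

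\subsection{The duality}
Let $\A$ be the algebra of operators on $\F$ generated by $\W^\s$ and $K$. We say that an operator lies \emph{locally} in an algebra if, on each finite dimensional subspace of $\F$, it agrees with an element of that algebra. Such operators are closed under sums and products.

\begin{lemt}\label{le:local}
Each of $\U(\g)$ and $\W^\s$ lies locally in the other. The same holds for $\A$ and the algebra generated by $\g$ and $\Om$. The following operators lie locally in $\W^\s$: the elements of $\mathrm{SO}(W_0)$, the action of $\Om$ on the factor $\F_-$, and the operator that grades $\F$ by total mode.
\end{lemt}
\begin{proof}
Fix $i,j,a$ and a finite dimensional subspace of $\F$. Only finitely many $s$ contribute to \eqref{eq:action} on this subspace. The numbers $q^{-s}$ are distinct. So, by varying $b$ and inverting a Vandermonde matrix, we recover each $\Gamma(w_i(a-s),w_{j^*}(s))$. This proves the first assertion.

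By \eqref{eq:Gamma}, $\W^\s$ contains $\mathfrak{so}(W_0)$, and it contains $\gl(U)$ for each $U=\mathrm{span}(u_1,\dots,u_{dm})$. The actions of these Lie algebras integrate to the connected groups $\mathrm{SO}(W_0)$ and $\mathrm{GL}(U)$. This gives the last assertion. The second follows, since an element of $\Om$ is the product of its action on $\F_-$ and an element of $K$.
\end{proof}

Evaluation at a highest weight vector embeds $\Theta(\lambda)$ in $\F$. So the submodules of the $\Theta(\lambda)$, and the homomorphisms between them, are the same for $(\g,\Om)$ as for $\A$. They are also the same for $\g$ as for $\W^\s$.

Let $p_0:\F\to\F_-\ot M_0$ be the $K$-equivariant projection. It lies locally in $\A$. Below, $E$ and $E'$ denote finite dimensional $\s$-submodules of $\F_-$.

\begin{lemt}\label{le:extend}
{\rm(i)} Every $\s$-map $h:E\ot M_0\to\F$ is the restriction of an element of $\W^\s$. If its image lies in $E'\ot M_0$, then $h=\sum_i\phi_i\ot X_i$ with $\phi_i\in\Hom_\C(E,E')$ and $X_i\in\U(\s)$.

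{\rm(ii)} For $0\ne f\in\Theta(\lambda)$ there is $a\in\A$ such that $af\neq0$ and $af$ has image in some $E\ot M_0$.
\end{lemt}
\begin{proof}
(i) Let $H$ be the space of linear maps $M_0\to\F_0$ that are finite under the adjoint action of $\s$. It is generated as an $\s$-module by its $\p^-$-invariants. Since $M_0=\U(\p^-)1$, a $\p^-$-invariant map is multiplication by its value at $1$. So the restriction map $\W_0\to H$ is onto. In the same way, the elements of $H$ with image in $M_0$ come from $\U(\s)$.

By the density theorem, $\W'\to\Hom_\C(E,\F_-)$ is also onto. Thus $\W\to\Hom_\C(E,\F_-)\ot H$ is a surjection of locally finite $\s$-modules, and so it is onto on invariants. The image of $h$ lies in some $E'\ot\F_0$, and the matrix entries of $h$ span a finite dimensional $\s$-module. Hence $h$ is such an invariant, and both claims follow.

(ii) As $\F_0$ is a simple $\W_0$-module, there is $b_1\in\W_0$ with $p_0b_1f\ne0$. Extend $b_1$ to a basis $b_1,\dots,b_l$ of a finite dimensional $\s$-submodule of $\W_0$. The image of $f$ involves only finitely many $u_\alpha$. Let $U$ be spanned by the others, and realize the dual module in $\mathrm S(V\ot U)$, with dual basis $s_1,\dots,s_l$. Then $\sum_is_ib_i\in\W^\s$. Moreover,
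\[
p_0\sum_is_ib_if=\sum_is_i\,p_0b_if\ne0,
\]
because the $s_i$ are linearly independent polynomials in new variables.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}(ii).}
Regard $L(\lambda)$ as the socle of $I(\lambda)$, and define
\begin{equation}\label{eq:theta}
\theta(\lambda):=\{h|_{L(\lambda)}\mid h\in\Hom_\s(I(\lambda),\F)\}.
\end{equation}
This is a nonzero $\A$-submodule of $\Theta(\lambda)$. Let $0\ne f\in\Theta(\lambda)$ and $h\in\Hom_\s(I(\lambda),\F)$, and choose $a$ as in Lemma \ref{le:extend}(ii). By injectivity there is $\phi:E\ot M_0\to I(\lambda)$ such that $\phi af$ is the inclusion of the socle. By Lemma \ref{le:extend}(i), $h\phi$ is the restriction of some $a'\in\W^\s$. So $h|_{L(\lambda)}=a'af$. Thus $\theta(\lambda)$ lies in every nonzero submodule, and in particular it is irreducible.

Realize $I(\lambda)$ as a summand of $E\ot M_0$. Composing $p_0$ with $\s$-equivariant projections $\F_-\to E$ and $E\ot M_0\to I(\lambda)$ gives a projection
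\begin{equation}\label{eq:pi}
\pi:\F\to I(\lambda)\subset\F .
\end{equation}
By Lemma \ref{le:extend}(i), $\pi$ lies locally in $\A$. Clearly $\pi\theta(\lambda)\ne0$. For $\lambda'\ne\lambda$, every map $I(\lambda')\to I(\lambda)$ kills the socle, so $\pi\theta(\lambda')=0$. Hence $\theta(\lambda)\not\cong\theta(\lambda')$.

Finally, a jointly irreducible subspace $Y\subset\F$ contains some $L(\lambda)$, and so is a sum of copies of it. Thus $Y=L(\lambda)\ot\Hom_\s(L(\lambda),Y)$, and the second factor must be $\theta(\lambda)$. Conversely, each $L(\lambda)\ot\theta(\lambda)$ is jointly irreducible. \qed

\subsection{Joint highest weight vectors}
Fix $\kappa\in K$ as follows. For odd $m$ it changes the sign of $w_{(m+1)/2}(0)$, and for even $m$ it interchanges $w_{m/2}(0)$ and $w_{m/2+1}(0)$. It fixes the other basis vectors.

\begin{lemt}\label{le:hw}
For $\nu\in\Lambda^\circ$, $v_\nu$ is a highest weight vector of weight $\nu$ for $\s$, and of weight $\eta_{\mu,\sigma}$ for $\g$. If $\ell(\sigma)<\frac m2$, then $\kappa v_\nu=v_\nu$. If $\ell(\sigma)=\frac m2$, then $\kappa v_\nu$ is a $\g$-highest weight vector of weight $\eta_{\mu,\bar\sigma}$.
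\end{lemt}
\begin{proof}
The minors in $A_\mu$ and $B_\sigma$ are killed by the raising operators of $\gl_n$. The algebra $\p^+$ kills $A_\mu$, which involves no $y$. It kills $B_\sigma$, which involves only $z_{k,i}$ with $i\le\frac m2$. So $A_\mu\in\F_-$ and $B_\sigma\in\F_0$ are $\s$-highest weight vectors, and their weights add up to $\nu$.

Consider a term $\Gamma(w,w')$ of \eqref{eq:action} for an element $e_{i,j}(a,b)\in\g_+$. If both modes are nonnegative and one is positive, then each of its monomials contains a derivative $\partial/\partial y$ or has the form $\partial^2/\partial x_{k,\alpha}\partial z_{k,l}$. These kill $v_\nu$, since no row $k$ occurs in both $A_\mu$ and $B_\sigma$. If the modes have opposite signs, then by \eqref{eq:Gamma} the term replaces some $u_\alpha$ by $\pm u_\beta$ with $\beta<\alpha$. If both modes vanish, it is a raising operator of $\mathfrak{so}(W_0)$. In the last two cases it kills each minor.

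The weight \eqref{eq:eta} is read off from \eqref{eq:Gamma} and \eqref{eq:action}. The same argument applies to $\kappa v_\nu$, since $\kappa$ normalizes the span of the raising operators of $\mathfrak{so}(W_0)$. If $\ell(\sigma)<\frac m2$, then $\kappa$ fixes all variables in $v_\nu$.
\end{proof}

\begin{lemt}\label{le:adjacent}
If $\nu,\nu'\in\Lambda^\circ$ differ by some $\pm\epsilon_k$, then every composition factor of $M(\nu')$ occurs in $V\ot M(\nu)$.
\end{lemt}
\begin{proof}
The polynomial ring $R$ on a space of rectangular matrices is a multiplicity-free sum $\bigoplus_\tau R_\tau$ under the two general linear groups. The ideal generated by $R_\tau$ is $\bigoplus_{\tau'\supseteq\tau}R_{\tau'}$ \cite[Theorem 4.1]{DEP}. So if $\tau'$ is $\tau$ with one box added, then $R_{\tau'}$ lies in the span of the products of $R_\tau$ with the variables. Taking adjoints for the standard inner product, we see that $R_\tau$ lies in the span of the first derivatives of $R_{\tau'}$.

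The pairs $(\mu,\sigma)$ and $(\mu',\sigma')$ attached to $\nu$ and $\nu'$ differ by one box. So there is $n_1$ with $\ell(\mu),\ell(\mu')\le n_1$ and $\ell(\sigma),\ell(\sigma')\le n-n_1$. Consider
\[
R=\C[x_{k,\alpha}\mid k\le n_1,\ \alpha\le n],\qquad R'=\C[z_{k,i}\mid k>n_1,\ i\le\tfrac m2].
\]
Up to scalars, the infinitesimal row operations on these two matrices come from $\s$, and the column operations come from $\W^\s$. Hence $R_\mu\ot R'_\sigma\subset\W^\s M(\nu)$. The variables and the derivatives belong to $V\ot W$, so
\[
v_{\nu'}\in(V\ot W)\,\W^\s M(\nu).
\]
The right side is the sum of the images of the $\s$-maps $V\ot M(\nu)\to\F$, $\xi\ot v\mapsto(\xi\ot w)av$, for $w\in W$ and $a\in\W^\s$. The lemma follows.
\end{proof}

\begin{prpt}\label{pr:embed}
For $\lambda\in\R^+$, there is an embedding $I(\lambda)\to\F$ whose image contains $v_{\wh\lambda}$.
\end{prpt}
\begin{proof}
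We first show that
\begin{equation}\label{eq:factor}
[M(\wh\lambda):L(\lambda)]\ne0 .
\end{equation}
This is clear for $\lambda=\zeta_r$. By Lemma \ref{le:moves}, it suffices to pass along a move $\lambda\to\lambda'$ inside $\R^+$.

Suppose that the move is not of type (c$'$). Inspection of the moves shows that $\wh\lambda$ and $\wh{\lambda'}$ differ by some $\pm\epsilon_k$. By \eqref{eq:hat} and Lemma \ref{le:adjacent},
\[
0\ne\Hom_\s(P(\lambda),V\ot M(\wh{\lambda'}))\cong\Hom_\s(T_{\lambda'}P(\lambda),M(\wh{\lambda'})).
\]
Lemma \ref{le:trans}(i) now gives \eqref{eq:factor} for $\lambda'$.

For a move (c$'$), first apply this to the move $\lambda\to\lambda''$ of type (d), noting that $\lambda''\in\R^+$. The weights $\wh{\lambda''}$ and $\wh{\lambda'}$ also differ by some $\pm\epsilon_k$. The same argument and Lemma \ref{le:trans}(ii) show that $L(\lambda)$ or $L(\lambda')$ occurs in $M(\wh{\lambda'})$. Here $0$ is not a vertex of $\lambda$, so the number of labels $-$ has the same parity in all $\lambda^J$. It has the opposite parity in $\wh{\lambda'}$. By Proposition \ref{pr:flag} and \eqref{eq:BGG}, $L(\lambda)$ does not occur in $\Delta(\wh{\lambda'})$. This proves \eqref{eq:factor}.

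Now let $(\mu,\sigma)$ be attached to $\wh\lambda$, and put $G:=\U(\s)A_\mu\ot\U(\s)B_\sigma\subset\F$. Both factors are irreducible, as $\F_-$ and $\F_0$ are completely reducible. So $G$ is a self-dual object of $\cC$, and its $\wh\lambda$-weight space is $\C v_{\wh\lambda}$. By \eqref{eq:factor} there is a nonzero map $M(\wh\lambda)\to I(\lambda)$. It extends to $\phi:G\to I(\lambda)$, and $\phi(v_{\wh\lambda})\ne0$.

By Proposition \ref{pr:flag}, the $\wh\lambda$-weight space of $I(\lambda)$ has dimension at most one. So $\phi$ and its dual $\phi^\vee:I(\lambda)\to G$ are bijective on the $\wh\lambda$-weight spaces. Thus $\phi\phi^\vee$ is a non-nilpotent endomorphism of the indecomposable module $I(\lambda)$, and hence an automorphism. So $\phi^\vee$ is the required embedding.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}(iii).}
By Proposition \ref{pr:embed}, $M(\wh\lambda)$ lies in a copy of $I(\lambda)$. So its socle is $L(\lambda)$, and the inclusion of this socle belongs to $\theta(\lambda)$ by \eqref{eq:theta}. Let $v\in\U(\s)v_{\wh\lambda}$ be the highest weight vector of the socle. The assertions of Lemma \ref{le:hw} about $\g$ and $\kappa$ carry over to $v$. By Lemma \ref{le:local},
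\[
\theta(\lambda)\cong\A v=\U(\g)v+\U(\g)\kappa v .
\]
If $Y$ is a maximal $\g$-submodule of $\A v$, then so is $\kappa Y$, and $Y\cap\kappa Y=0$. So $\A v$ is completely reducible over $\g$.

By Lemma \ref{le:local}, every submodule of $\U(\g)v$ is graded by total mode and by $\mathfrak{so}_m$-weight. The vector $v$ spans its own graded component. Hence $\U(\g)v$ is indecomposable, and so it is $L_\g(\eta_{\mu,\sigma})$. If $\ell(\sigma)<\frac m2$, then $\kappa v=v$. Otherwise the same argument gives $\U(\g)\kappa v\cong L_\g(\eta_{\mu,\bar\sigma})$, and the sum is direct because $\sigma\ne\bar\sigma$. \qed

\subsection{The determinant twist}
In this subsection we complete the proof of Theorem \ref{thm:main}. For part (iv), we transport $\s$-maps from $M_0$ to $M_1$ by means of the following lemma.

\begin{lemt}\label{le:ann}
Let $m\le n$. If $b\in\W_0$ kills $M_0$, then it kills $M_1$.
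\end{lemt}
\begin{proof}
Let $0\ne f\in M_1$. The rational function $f^{-t}b(f^t)$ depends polynomially on the integer $t\ge0$. It vanishes for even $t$, since $f^2\in M_0$. So it vanishes for $t=1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}(iv).}
Given an $\s$-map $h:E\ot M_0\to\F$, choose $a\in\W^\s$ restricting to $h$, and put $h^\dagger:=a|_{E\ot M_1}$. The annihilator of $E\ot M_0$ in $\W$ is $\mathrm{Ann}(E)\ot\W_0+\W'\ot\mathrm{Ann}(M_0)$. So by Lemma \ref{le:ann}, every element of $\W$ that restricts to $h$ also restricts to $h^\dagger$. For $k\in K$, the map $kh$ is the restriction of $kak^{-1}$. Hence
\begin{equation}\label{eq:dagger}
(a'h)^\dagger=a'h^\dagger\quad(a'\in\W^\s),\qquad(kh)^\dagger=\det(k)\,kh^\dagger\quad(k\in K).
\end{equation}

If $h=\sum\phi_i\ot X_i$ as in Lemma \ref{le:extend}(i), then $h^\dagger$ is given by the same formula. Thus $E\ot M_0\mapsto E\ot M_1$ defines an additive functor $\dagger$, which extends to direct summands. It commutes with tensoring by $V$ and with the centre of $\U(\s)$, and so with all $T_\lambda$.

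Here $r=m$. By (C3) and Proposition \ref{pr:inj}, we have $M_0\cong I(\zeta_m)$ and $M_1\cong I(\zeta_m^\sharp)$. Induction along moves, using Lemmas \ref{le:moves} and \ref{le:trans} and the Krull--Schmidt theorem, gives
\[
I(\lambda)^\dagger\cong I(\lambda^\sharp)\qquad\text{for all }\lambda\in\R .
\]
We obtain a map
\[
\Phi:\Hom_\s(I(\lambda),\F)\to\theta(\lambda^\sharp),\qquad h\mapsto h^\dagger|_{L(\lambda^\sharp)} .
\]
It is nonzero, since $\dagger$ takes the inclusion of $I(\lambda)$ to the inclusion of $I(\lambda)^\dagger$.

We claim that $\Phi(h)\ne0$ forces $h$ to be injective. By \eqref{eq:dagger} and the irreducibility of $\theta(\lambda^\sharp)$, there is $a\in\A$ such that $\Phi(ah)$ is the inclusion. Let $\pi$ be as in \eqref{eq:pi}. Let $\pi'$ be the corresponding projection onto $I(\lambda)^\dagger$, formed with the $K$-equivariant projection $p_1:\F\to\F_-\ot M_1$ in place of $p_0$. If an element of $\W^\s$ restricts to $ah$, then its $K$-invariant component restricts to both $p_0ah$ and $p_1(ah)^\dagger$. Therefore $(\pi ah)^\dagger=\pi'(ah)^\dagger$, and this map is the identity on the socle of $I(\lambda)^\dagger$. So $\pi ah$ is not nilpotent, and it is an automorphism of $I(\lambda)$. This proves the claim.

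Thus $\Phi$ factors through a nonzero map $\theta(\lambda)\to\theta(\lambda^\sharp)$. By \eqref{eq:dagger} and Lemma \ref{le:local}, this map commutes with $\g$, and it commutes with $\Om$ up to the character $\det$. Both modules are irreducible, so (iv) follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}(v).}
If $m\le n$, then $\zeta_m^\sharp\ne\zeta_m$, while $\theta(\zeta_m^\sharp)\cong\theta(\zeta_m)$ as $\g$-modules by (iv). So (ii) fails for $\g$.

Let $m>n$ and $\lambda\in\R$. We show that $\ell(\sigma)<\frac m2$. We may assume that $m$ is even, and we must check that $\Xi(\wh\lambda)$ has fewer than $\frac m2$ negative elements. If $0$ is labelled $\times$ or is the end of a cup, then this $\times$ or cup contributes no negative element, and the count proving \eqref{eq:hat} gives the claim. If $0$ is a ray, then all rays are $+$ and $r\le n<m$, and the claim holds again.

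So $\theta(\lambda)$ is an irreducible $\g$-module. Its highest weight determines $\wh\lambda$, and hence $\lambda$, by (iii).

Suppose that a nonzero $\g$-submodule $Y\subset\Theta(\lambda)$ has $Y\cap\theta(\lambda)=0$. Then $Y\cap\kappa Y$ is an $\A$-submodule not containing $\theta(\lambda)$, so it is zero. The operator $(1,-1)$ on the $\A$-module $Y\oplus\kappa Y$ takes $\A$-submodules to $\A$-submodules. It therefore preserves $\theta(\lambda)$. So $\theta(\lambda)$ is the sum of its intersections with $Y$ and $\kappa Y$, both of which vanish. This contradiction proves (v). \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}(vi).}
The listed cases are exactly those with $r=1$. In these cases no $\lambda\in\R$ has a cup, by \eqref{eq:rank}. So $I(\lambda)=L(\lambda)$ and $\theta(\lambda)=\Theta(\lambda)$. Every irreducible $\s$-submodule of $\F$ is then injective in $\cC$. Hence $\F$ is completely reducible over $\s$, and $\F=\soc\F$.

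If $r\ge2$, shift all vertices of $\zeta_r$ one step to the right and apply (b) at $(\frac r2-1,\frac r2)$. This gives $\lambda\in\R^+$ with a cup. By Proposition \ref{pr:embed}, the indecomposable submodule $I(\lambda)$ of $\F$ has the weight $\wh\lambda$, and $|\wh\lambda|>|\lambda|$. So it is reducible, and $\F$ is not completely reducible. \qed

\end{document}
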